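# Logarithmic growth of operator entanglement in free fermion spin chains: a proof of the Pižorn–Prosen conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cost of representing a Heisenberg operator in matrix product form is governed by its operator entanglement. For spin chains solvable by the Jordan–Wigner transformation, Pižorn and Prosen conjectured that the operator entanglement entropy of a spin operator such as $\sigma^x$ grows as $(m/6)\log t$, where $m$ is the number of stationary points of the dispersion relation, assumed non-degenerate. We prove this with a bounded remainder. The result covers every periodic finite range chain of this type, every odd local operator and every positive Rényi index. We also determine the contribution of degenerate stationary points, the growth across a moving cut, and the Schmidt rank needed for a given accuracy. The proof reduces the problem to two copies of a Hankel operator whose symbol has smoothed jumps.

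## 1. Introduction

The simulation of quantum spin chains in the Heisenberg picture has made the entanglement of operators a standard measure of dynamical complexity. Integrable chains have been expected to show at most logarithmic growth in time [1]. Recent examples of square root growth, in an integrable circuit [2] and in free fermion chains with noisy couplings [3], show that solvability alone does not ensure this. They draw attention back to the clean free fermion chains, where the logarithm was first observed.

To define the quantity in question, let $O$ act on finitely many spins, with ${\rm tr}\,O^*O=1$ for the normalised trace. Cut the chain in two. The evolved operator $O(t)=e^{itH}Oe^{-itH}$ has a Schmidt decomposition
$$O(t)=\sum_i\sqrt{p_i}\;O_i^{\rm L}\otimes O_i^{\rm R},\qquad p_1\ge p_2\ge\cdots,\tag{1.1}$$
with the factors on each side orthonormal for the trace. The operator entanglement entropies are
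$$S_\alpha(t)=\frac1{1-\alpha}\log\sum_ip_i^\alpha\quad(\alpha>0,\ \alpha\ne1),\qquad S_1(t)=-\sum_ip_i\log p_i.\tag{1.2}$$
We call $O$ even or odd according to its parity under $\sigma^{x}\mapsto-\sigma^{x}$, $\sigma^{y}\mapsto-\sigma^{y}$.

Prosen and Pižorn [4, 5] showed that in free fermion chains even Pauli products have bounded entropy. For odd ones, which they call operators of infinite index, they found numerically that $S_1(t)\sim c\log t$. In [5] they conjectured that
$$c=\frac m6,\tag{1.3}$$
where $m$ is the number of stationary points of the quasi-particle dispersion relation, provided these are non-degenerate. They added that the triply degenerate point occurring in the XY chain should contribute $1/12$.

For the XX and critical Ising chains, Dubail [6] derived the values $1/3$ and $1/6$ by conformal field theory, using their relation to the melting of a domain wall [7, 8]. The correlations in the domain wall problem are given by the discrete Bessel kernel, for which logarithmic number fluctuations are known rigorously [9]. To our knowledge (1.3) has not been proved.

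We prove that for every odd local $O$ and every $\alpha>0$,
$$S_\alpha(t)=\frac{1+\alpha}{2\alpha}\,c\log t+{\rm O}(1),\qquad c=\frac13\sum\frac1r.\tag{1.4}$$
The sum is over the stationary points of the dispersion relation that are local extrema, and $r$ is the order of the first non-vanishing derivative. The cases $r=2$ and $r=4$ are the two predictions of [5]. Stationary points of inflection contribute nothing. The full statement, which allows several bands, band crossings and a moving cut, is Proposition 9.

In Section 2 we express the entropy, up to a bounded error, through the singular values of a one-particle operator. Section 3 contains the main step: this operator, whose symbol oscillates rapidly, has the same spectral asymptotics as two copies of a Hankel operator without oscillation. The latter is analysed in Section 4, and Section 5 discusses the results.

Several of the tools have a history. Logarithmic spectral densities of Hankel and Wiener–Hopf operators with jumps go back to Widom [10] and Landau and Widom [11], and were developed further by Fedele [12]. Schatten quasi-norms were used to control entropies by Leschke, Sobolev and Spitzer [13]. Almost orthogonal decompositions of Hankel operators appear in the work of Pushnitski and Yafaev [14].

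## 2. Formulations of $S_\alpha(t)$

### 2.1 The chains and their dispersion relations

On the sites $-L,\dots,L-1$ introduce the Majorana operators
$$w_{2n}=\Big(\prod_{l<n}\sigma_l^z\Big)\sigma_n^x,\qquad w_{2n+1}=\Big(\prod_{l<n}\sigma_l^z\Big)\sigma_n^y.$$
We consider
$$H=\frac i4\sum_{a,b}M_{ab}w_aw_b,\tag{2.1}$$
where $M$ is a real antisymmetric matrix indexed by $\mathbb Z$, of finite range, with $M_{a+2d,b+2d}=M_{ab}$. Thus the unit cell has $d$ spins. As $L\to\infty$, $O(t)$ converges in norm [15], and (1.1) refers to the limit.

We take $O$ to act on the sites $0,\dots,n_0-1$, and place the cut just to the left of site $d\lfloor vt\rfloor$, with $v\in\mathbb R$ fixed. The conjecture concerns $v=0$. The position of the support is no restriction, since moving the cut by one site changes $S_\alpha$ by at most $\log4$. This follows from the general inequality [16]
$$|S_\alpha(\rho_{12})-S_\alpha(\rho_1)|\le\log\dim\mathcal K_2\tag{2.2}$$
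for a density matrix $\rho_{12}$ on $\mathcal K_1\otimes\mathcal K_2$.

Write $M$ in $2d\times2d$ blocks $M_{[n,n']}$ and set $\mathcal H(k)=i\sum_nM_{[n,0]}e^{ink}$. This matrix is Hermitian. By Rellich's theorem [17, Ch. II, §6],
$$\mathcal H(k)=\sum_j\varepsilon_j(k)\Pi_j(k),\qquad k\in\mathbb R,\tag{2.3}$$
where the $\varepsilon_j$ are distinct real analytic functions, and the $\Pi_j$ are real analytic, mutually orthogonal projections of constant rank $d_j$ with sum $1$. A shift of $k$ by $2\pi$ permutes the branches.

Put $\omega_j(k)=\varepsilon_j(k)-vk$. A point $k_0$ is *stationary of order $r\ge2$* for the branch $j$ if $\omega_j(k)-\omega_j(k_0)$ has a zero of exact order $r$ there. It is an *extremum* if $r$ is even. Constant branches have no stationary points in this sense. Let $e=(j,k_e)$ run over the finitely many extrema with $k_e\in[0,2\pi)$, write $r_e$ for the order and $d_e=d_j$, and define
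$$c(v)=\frac16\sum_e\frac{d_e}{r_e}.\tag{2.4}$$

Since $\overline{\mathcal H(k)}=-\mathcal H(-k)$, for $v=0$ the extrema come in pairs $(k,\varepsilon)$, $(-k,-\varepsilon)$. The quasi-particle dispersion relation retains one member of each pair. Hence $c(0)$ is the constant in (1.4), with extrema counted with multiplicity.

### 2.2 Sums over singular values

For $0<p\le1$ let $\|A\|_p^p=\sum_is_i(A)^p$, where the $s_i(A)$ are the singular values. This quantity is subadditive in $A$. We call a family $E_t$ *negligible* if, for every $p$, $\|E_t\|_p$ stays bounded as $t\to\infty$. We write $A\approx B$ when $A-B$ is negligible. Negligibility is preserved by adjoints and by multiplication with uniformly bounded operators.

Call $f$ *admissible* if it is continuous on $[0,\infty)$, locally Lipschitz on $(0,\infty)$, and satisfies
$$f(0)=0,\qquad|f'(s)|\le Cs^{p-1}\tag{2.5}$$
for some $C$ and some $p\in(0,1]$. We put $\Phi_f(A)=\sum_if(s_i(A))$. Every operator to which we apply $\Phi_f$ has $\|A\|_p<\infty$ for all $p$.

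**Proposition 1.** *Let $f$ be admissible.*

*(i) We have $|\Phi_f(A+E)-\Phi_f(A)|\le(C/p)\|E\|_p^p$.*

*(ii) If $A^*B\approx0$ and $AB^*\approx0$, then $\Phi_f(A+B)=\Phi_f(A)+\Phi_f(B)+{\rm O}(1)$.*

Proof - For (i) we use a rank one expansion, as is done for the spectral shift function in [18]. With $\nu_A(s)=\#\{i:s_i(A)>s\}$ we have $\Phi_f(A)=\int_0^\infty f'\nu_A\,ds$. Suppose $E$ has rank one and norm $\sigma$. Then $|\nu_{A+E}-\nu_A|\le1$, and Mirsky's inequality gives
$$\int_0^\infty|\nu_{A+E}-\nu_A|\,ds=\sum_i|s_i(A+E)-s_i(A)|\le\sigma.$$
So $\Phi_f$ changes by at most $C\int_0^\sigma s^{p-1}ds$. For general $E$, add the terms of its singular value expansion one at a time. The partial sums $E'$ satisfy $s_{2i-1}(A+E')\le s_i(A)+s_i(E)$, so dominated convergence applies.

For (ii), the function $\tilde f(s)=f(\sqrt s)$ is admissible and $\Phi_f(T)=\Phi_{\tilde f}(T^*T)=\Phi_{\tilde f}(TT^*)$. Let $T$ be the column with entries $A$ and $B$. Then $(A+B)^*(A+B)\approx T^*T$ and $TT^*\approx AA^*\oplus BB^*$. Now apply (i) twice. $\square$

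Part (ii) extends by induction to finite sums. All the remainders in trace formulas below come from this proposition, so they depend on $f$ only through $C$ and $p$.

The functions we need are the following. Let $g_\alpha(\lambda)$ be the entropy (1.2) of the distribution $(\lambda,1-\lambda)$. Define
$$f_\alpha(s)=g_\alpha(\lambda),\qquad s^2=\lambda(1-\lambda),\quad0\le\lambda\le\tfrac12,\tag{2.6}$$
and $f_\alpha(s)=\log2$ for $s\ge\frac12$. For $0<s<\frac12$,
$$f_\alpha'(s)=\frac{2\alpha s}{(1-2\lambda)(\lambda^\alpha+(1-\lambda)^\alpha)}\int_\lambda^{1-\lambda}x^{\alpha-2}dx.$$
If $p\le\min(1,2\alpha)$, the integral is at most a constant times $(1-2\lambda)\lambda^{p/2-1}$. Since $\lambda\ge s^2$, the bound (2.5) holds, uniformly for $\alpha$ in compact subsets of $(0,\infty)$.

### 2.3 The entropy in terms of a one-particle operator

Identify $\ell^2(\mathbb Z;\mathbb C^{2d})$ with $L^2$ of the circle by $(\psi_n)\mapsto\sum\psi_ne^{ink}$. Let $P$ project onto the modes $n\ge0$, and let $Q=1-P$. Let $U$ be multiplication by
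$$U(k)=e^{-ik\lfloor vt\rfloor}e^{it\mathcal H(k)}=e^{i\tau k}\sum_je^{it\omega_j(k)}\Pi_j(k),\qquad\tau=vt-\lfloor vt\rfloor,\tag{2.7}$$
and define
$$X=PUQU^*Q.\tag{2.8}$$
The next result rests on the Fock space representation of operators introduced in [4].

**Proposition 2.** *If $O$ is even, at most $4^{n_0}$ of the $p_i$ are non-zero. If $O$ is odd, then for every $\alpha>0$*
$$|S_\alpha(t)-\Phi_{f_\alpha}(X)|\le4n_0\log2.\tag{2.9}$$

Proof - First let $L$ be finite. Identify $w_{a_1}\cdots w_{a_l}$, for $a_1<\dots<a_l$, with the wedge product of the corresponding basis vectors of $\mathbb C^{4L}$. This maps operators unitarily onto the exterior algebra. Since $i[H,w_a]=\sum_bM_{ab}w_b$, time evolution becomes the exterior power of the orthogonal matrix $V=e^{-tM}$, with $M$ restricted to the finite chain.

The cut splits $\mathbb C^{4L}$ as $\mathcal L\oplus\mathcal R$. Write $O(t)=\sum a_{IJ}w_Iw_J$, where $I$ and $J$ are sets of left and right indices. Then $w_Iw_J=w_IZ^{|J|}\otimes\tilde w_J$, where $Z$ is the product of $\sigma^z$ over the left part and the $\tilde w_a$ are the Majorana operators of the right part alone.

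If $O$ has definite parity, the parity of $|J|$ is determined by that of $|I|$, so the left factor depends only on $I$. As $Z$ is an even monomial, these left factors are orthonormal. Hence (1.1) has the same coefficients as the Schmidt decomposition of the corresponding vector in $\bigwedge\mathcal L\otimes\bigwedge\mathcal R$.

Let $\mathcal E$ be the image under $V$ of the span of the basis vectors $0,\dots,2n_0-1$. Let $\mathcal R_0$ be its projection to $\mathcal R$, and write $\mathcal R=\mathcal R_0\oplus\mathcal R'$. Then $\dim\bigwedge\mathcal R_0\le4^{n_0}$. For even $O$ the vector lies in $\bigwedge\mathcal E\subset\bigwedge\mathcal L\otimes\bigwedge\mathcal R_0$, which proves the first claim.

An odd $O$ is the product of $w_{-2L}\cdots w_{-1}$ and a polynomial in $w_0,\dots,w_{2n_0-1}$. So $O(t)$ corresponds to $b\wedge F$, where $b\in\bigwedge\mathcal E$ is a unit vector and $F$ is the Slater determinant formed from the columns of $V$ with negative index. These columns are orthogonal to $\mathcal E$, and $\mathcal E$ is orthogonal to $\mathcal R'$. Therefore $b\wedge F$ and $F$ have the same reduced state on $\bigwedge\mathcal R'$. By (2.2), their entropies on $\bigwedge\mathcal R$ differ by at most $2\log4^{n_0}$.

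The entropy of a Slater determinant is ${\rm Tr}\,g_\alpha(K)$, where $K$ is the compression to $\mathcal R$ of the projection onto its orbitals [19]. The off-diagonal block $X_L$ of this projection satisfies $X_LX_L^*=K-K^2$. Thus the entropy of $F$ is $\Phi_{f_\alpha}(X_L)$.

Now let $L\to\infty$ with $t$ fixed. The entries of $V$ converge, and decay exponentially away from the diagonal uniformly in $L$. Since $\|E\|_p^p\le\sum|E_{ab}|^p$, after shifting the cut to the origin we have $\|X_L-X\|_p\to0$ for every $p$. Hence $\Phi_{f_\alpha}(X_L)\to\Phi_{f_\alpha}(X)$.

The Schmidt coefficients of $O(t)$ also converge. The finite chain inequality, applied with arbitrarily small index $\alpha'$, bounds $\sum p_i^{\alpha'}$ uniformly in $L$. So the entropies converge by dominated convergence, and (2.9) follows. $\square$

## 3. Hankel operators with oscillating symbols

### 3.1 Smooth kernels

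For a matrix function $a$ on the circle, $PaQ$ is the Hankel operator with block entries $\hat a(n+n'+1)$, $n,n'\ge0$. We need an estimate that is invariant under scaling. It comes from the classical method of piecewise polynomial approximation.

**Proposition 3.** *Let $\mu$ be a measure on $[0,\infty)$ with $\mu([n,n+1))\le2$ for all integers $n\ge0$, and let $N>1+2/p$ be an integer. If*
$$|\partial_x^iK(x,y)|\le C_0(1+x+y)^{-N},\qquad0\le i\le N,$$
*then the operator with kernel $K$ on $L^2(\mu)$ satisfies $\|K\|_p\le C_{N,p}C_0$.*

Proof - Replace $K$ by zero for $x\ge n$. For $x<n$, replace it by its Taylor polynomials in $x$ of degree $N-1$ on intervals of length $1/n$. The new kernel has rank at most $Nn^2$, and the error has Hilbert–Schmidt norm ${\rm O}(C_0n^{1-N})$. So $s_i(K)={\rm O}(C_0i^{(1-N)/2})$, which is $p$-summable. $\square$

In particular, a kernel that is smooth in a neighbourhood of $[0,1]^2$ defines an operator on $L^2(0,1)$ with $\|K\|_p<\infty$ for all $p$. In what follows, a compactly supported function on $\mathbb R$ is identified with its $2\pi$-periodisation.

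**Proposition 4.** *Let $0<\delta\le1$ and $u=(k-k_0)/\delta$. Let $b$ be a smooth matrix function supported in $[-2,2]$, and let $\varphi$ be smooth and real.*

*(i) If $a(k)=b(u)$, then $\|PaQ\|_p+\|QaP\|_p\le C$.*

*(ii) Let $a(k)=b(u)e^{i\lambda\varphi(u)}$ with $\lambda\ge1$. If $\varphi'\le-c_0<0$ on the support of $b$, then $\|PaQ\|_p\le C/\lambda$. If $\varphi'\ge c_0$ there, then $\|QaP\|_p\le C/\lambda$.*

*The constant depends only on $p$, $c_0$, the matrix size, and bounds on finitely many derivatives of $b$ and $\varphi'$.*

Proof - We have $\hat a(l)=e^{-ilk_0}\delta\,G(\delta l)$, where
$$G(x)=\frac1{2\pi}\int b(u)e^{i\lambda\varphi(u)-ixu}du,$$
with $\lambda=0$ in case (i). The factor $e^{-ilk_0}$ is removed by diagonal unitaries. What remains of $PaQ$ is the kernel $G(x+y)$ on $L^2(\mu)$, where $\mu$ has mass $\delta$ at each point $\delta(n+\frac12)$.

In case (i), $G$ is a Schwartz function. In case (ii) with $\varphi'\le-c_0$ and $x\ge0$, the derivative of the phase is comparable in modulus to $\lambda+x$, and its higher derivatives are ${\rm O}(\lambda)$. Integration by parts gives $|G^{(i)}(x)|\le C(\lambda+x)^{-N-1}$. Proposition 3 now applies to each matrix element. For $QaP$, replace $x$ by $-x$. $\square$

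### 3.2 Separation of right and left movers

Where $\omega_j$ increases, $U$ moves wave packets to the right, and where it decreases it moves them to the left. We separate the two kinds of motion by a cutoff whose transition width at an extremum of order $r$ is $t^{-1/r}$.

Fix an even $\eta\in C_c^\infty(-1,1)$ with $\eta\ge0$ and integral $1$, and put $\theta(u)=\int_{-\infty}^u\eta$. Let $\chi_j$ equal $1$ on the intervals where $\omega_j$ is strictly increasing and $0$ elsewhere, except near the extrema. Within distance $\delta=t^{-1/r}$ of an extremum $k_0$ of order $r$, we put
$$\chi_j(k)=\theta\big(\pm(k-k_0)/\delta\big),$$
with the upper sign at a minimum. For large $t$ these neighbourhoods are disjoint. Set
$$\chi=\sum_j\chi_j\Pi_j,\qquad\bar\chi=1-\chi.\tag{3.1}$$
Then $\chi$ is smooth and $2\pi$-periodic, satisfies $0\le\chi\le1$, and commutes with $U$.

**Proposition 5.** *For a polynomial $q$,*
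$$Q\,q(\chi)U\,P\approx0\quad\text{if }q(0)=0,\tag{3.2}$$
$$P\,q(\chi)U\,Q\approx0\quad\text{if }q(1)=0,\tag{3.3}$$
$$[P,q(\chi)]\approx0\quad\text{if }q(0)=q(1)=0.\tag{3.4}$$

Proof - In (3.4), $q(\chi)$ is a finite sum of symbols of the form treated in Proposition 4(i). We prove (3.3). The proof of (3.2) is the same with the signs reversed.

By a fixed partition of unity it suffices to treat
$$a=\beta\,e^{i\tau k}\,\Pi_j\,q(\chi_j)\,e^{it\omega_j},$$
where $\beta$ is smooth and supported in a closed interval of length at most $\frac14$ containing at most one stationary point of $\omega_j$.

If $\omega_j$ is constant, Proposition 4(i) applies. If it is not constant and the interval has no stationary point, then for large $t$ either $q(\chi_j)=0$ on the interval or $\omega_j'\le-c_0$ there. In the second case Proposition 4(ii) applies with $\delta=1$ and $\lambda=t$.

Suppose there is a stationary point $k_0$ of order $r$, even or odd. Put $\delta_\ell=2^\ell t^{-1/r}$, and choose $\zeta\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Decompose $a$ using
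$$1=\zeta\Big(\frac{k-k_0}{\delta_0}\Big)+\sum_{\ell\ge1}\Big[\zeta\Big(\frac{k-k_0}{\delta_\ell}\Big)-\zeta\Big(\frac{k-k_0}{\delta_{\ell-1}}\Big)\Big].\tag{3.5}$$
Only terms with $\delta_\ell\le1$ contribute. In the variable $u=(k-k_0)/\delta_\ell$, the phase is a constant plus $2^{\ell r}\varphi_\ell(u)$, where
$$\varphi_\ell(u)=\delta_\ell^{-r}\big(\omega_j(k_0+\delta_\ell u)-\omega_j(k_0)\big).$$
Each derivative of $\varphi_\ell$ is bounded on $[-2,2]$, uniformly in $\ell$ and $t$. So the term $\ell=0$ is negligible by Proposition 4(i).

For $\ell\ge1$ the term is supported in $\frac12\le|u|\le2$, and $\chi_j$ is constant on each side of $k_0$ within this support. On a side where $\chi_j=1$ the term vanishes. On a side where $\chi_j=0$ we have $\varphi_\ell'\le-c_0$, and Proposition 4(ii) gives the bound $C2^{-\ell r}$. The $p$th powers of these bounds are summable. $\square$

### 3.3 Removal of the oscillation

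The relations (3.2)–(3.4) suffice to eliminate $U$ altogether.

**Proposition 6.** *For admissible $f$,*
$$\Phi_f(X)=2\Phi_f(P\chi Q)+{\rm O}(1).\tag{3.6}$$

Proof - Put
$$A=P\chi Q=-P\bar\chi Q,\qquad B=PU\chi PU^*\bar\chi Q.$$
By (3.3) and then the adjoint of (3.2),
$$X\approx PU\chi QU^*Q=A-PU\chi PU^*Q\approx A-B.$$

We check that $A$ and $B$ are almost orthogonal. The product $A^*B$ begins with the factor
$$Q\chi PU\chi P=Q\chi^2UP-Q\chi\,(QU\chi P),$$
which is negligible by (3.2). Next, (3.4) gives
$$B=P\chi\bar\chi Q-PU\chi QU^*\bar\chi Q\approx-PU\chi QU^*\bar\chi Q.$$
So, up to a negligible term, $AB^*$ begins with the factor
$$P\bar\chi Q\bar\chi UQ=P\bar\chi^2UQ-P\bar\chi\,(P\bar\chi UQ),$$
which is negligible by (3.3). Proposition 1 now gives
$$\Phi_f(X)=\Phi_f(A)+\Phi_f(B)+{\rm O}(1).\tag{3.7}$$

To identify $B$, use (3.2) to drop its leading $P$, and write its final $Q$ as $1-P$. By the adjoint of (3.3),
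$$B\approx U\chi P\bar\chi U^*-U\chi\,PU^*\bar\chi P\approx U\chi P\bar\chi U^*-\chi\bar\chi P.$$
By (3.2)–(3.4), $P$ commutes with both $U\chi\bar\chi$ and $\chi\bar\chi$ up to negligible terms. Hence $U\chi\bar\chi PU^*\approx P\chi\bar\chi\approx\chi\bar\chi P$. It follows that
$$B\approx-UWU^*,\qquad W=\chi D,\qquad D=[P,\chi]=A-A^*.\tag{3.8}$$

It remains to compare $W$ with $A$. From (3.4),
$$\bar\chi D-D\chi=[P,\bar\chi\chi]\approx0,\qquad\chi\bar\chi D=[P,\chi^2\bar\chi]-[P,\chi\bar\chi]\chi\approx0.$$
Since $W^*=-D\chi$, these give $D\approx W-W^*$ and $W^2\approx\chi\bar\chi D^2\approx0$. Proposition 1(ii), applied to $W$ and $-W^*$, shows that $\Phi_f(D)=2\Phi_f(W)+{\rm O}(1)$.

On the other hand, $D$ is block off-diagonal with blocks $A$ and $-A^*$, so $\Phi_f(D)=2\Phi_f(A)$. Thus $\Phi_f(B)=\Phi_f(A)+{\rm O}(1)$, and (3.7) becomes (3.6). $\square$

## 4. Asymptotic evaluation of $S_\alpha(t)$

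### 4.1 Smoothed jumps and the Carleman operator

The leading asymptotics in this subsection are of a known type [10–12]. We give the proofs because we need a bounded remainder for non-smooth $f$, and jumps of different widths. Let $\Gamma_\delta$ be the operator on $L^2(\delta,1)$ with kernel $1/(2\pi(x+y))$, and put
$$I(f)=\frac1{2\pi}\int_{-\infty}^\infty f\Big(\frac1{2\cosh\pi\xi}\Big)d\xi.\tag{4.1}$$

**Proposition 7.** *For admissible $f$, $\Phi_f(\Gamma_\delta)=I(f)\log(1/\delta)+{\rm O}(1)$ as $\delta\to0$.*

Proof - The substitution $x=e^{-u}$ turns $\Gamma_\delta$ into the operator $G_a$ on $L^2(0,a)$, $a=\log(1/\delta)$, with kernel
$$\frac1{4\pi\cosh((u-u')/2)}.$$
The Fourier transform of this kernel is $1/(2\cosh\pi\xi)$, so $0\le G_a\le\frac12$.

The block of $G_{a+b}$ joining $(0,a)$ to $(a,a+b)$ is a compression of a fixed operator covered by Proposition 3. By Proposition 1(i), $\phi(a)=\Phi_f(G_a)$ therefore satisfies
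$$|\phi(a+b)-\phi(a)-\phi(b)|\le C'.\tag{4.2}$$
Taking $f(s)=s^{p/2}$ shows in particular that ${\rm Tr}\,G_a^{p/2}={\rm O}(1+a)$.

For each integer $n\ge1$, dominated convergence in the integral for ${\rm Tr}\,G_a^n$ gives $a^{-1}{\rm Tr}\,G_a^n\to I(s^n)$. Given $\epsilon>0$, there is a polynomial $q$ with $q(0)=0$ and $|f(s)-q(s)|\le\epsilon s^{p/2}$ on $[0,\frac12]$. To find it, cut $f$ off near zero and then approximate $f(s)/s$ uniformly. Consequently $\phi(a)/a\to I(f)$.

Finally, (4.2) gives $|2^{-n}\phi(2^na)-\phi(a)|\le C'$. Letting $n\to\infty$ shows that $|\phi(a)-I(f)a|\le C'$. $\square$

**Proposition 8.** *With $\delta_e=t^{-1/r_e}$, for admissible $f$,*
$$\Phi_f(P\chi Q)=\sum_ed_e\,\Phi_f(\Gamma_{\delta_e})+{\rm O}(1).\tag{4.3}$$

Proof - Let $\sigma$ be the periodic sawtooth equal to $(\pi-k)/2\pi$ on $(0,2\pi)$, and let $\sigma_\delta$ be its convolution with $\delta^{-1}\eta(\cdot/\delta)$. Near $k=0$ we have $\sigma_\delta(k)=\theta(k/\delta)-\frac12-k/2\pi$, and $\sigma_\delta=\sigma$ at distance more than $\delta$ from $2\pi\mathbb Z$. For $l\ge1$,
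$$\hat\sigma_\delta(l)=\frac{\hat\eta(\delta l)}{2\pi il},\qquad\hat\eta(x)=\int\eta(u)e^{-ixu}du.$$

Write $\Pi_e=\Pi_j(k_e)$ for $e=(j,k_e)$. With the upper sign at minima,
$$\chi-\sum_e\pm\,\Pi_e\,\sigma_{\delta_e}(k-k_e)$$
is a smooth function independent of $t$, plus terms
$$\pm\,\beta_e(k)\,(\Pi_j(k)-\Pi_e)\,\theta\big((k-k_e)/\delta_e\big).$$
Here $\beta_e$ is a fixed cutoff of small support, equal to $1$ near $k_e$. Decompose such a term by (3.5). Its $\ell$th piece is $\delta_\ell$ times a symbol covered by Proposition 4(i), and $\sum_{\delta_\ell\le1}\delta_\ell^p$ is bounded. So these terms have negligible Hankel operators.

In $\hat\sigma_\delta(l)$ we may replace $\hat\eta(\delta l)$ by $e^{-\delta l}-e^{-l}$. Indeed $(\hat\eta(x)-e^{-x})/x$ is smooth on $[0,\infty)$ and rapidly decreasing with all its derivatives, so Proposition 3 applies as in the proof of Proposition 4. The term $e^{-l}/l$ gives a fixed matrix with $p$-summable entries.

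Define $T_e:L^2(\delta_e,1)\to\ell^2$ by the kernel $e^{-(n+1/2)x}$, and let $V_e={\rm diag}(e^{-ink_e})$. Since
$$\frac{e^{-\delta l}-e^{-l}}l=\int_\delta^1e^{-lx}dx,$$
we have shown that
$$P\chi Q\approx\frac1{2\pi}\sum_ez_e\,\Pi_e\otimes V_eT_eT_e^*V_e,\qquad|z_e|=1.\tag{4.4}$$

The kernel of $T_e^*T_e$ is $1/(2\sinh\frac{x+y}2)$, which differs from $1/(x+y)$ by a smooth function. Hence $T_e$ is uniformly bounded, and the term $e$ alone has $\Phi_f=d_e\Phi_f(\Gamma_{\delta_e})+{\rm O}(1)$.

It remains to see that distinct terms of (4.4) satisfy the hypotheses of Proposition 1(ii). If $k_e=k_{e'}$, the branches differ and $\Pi_e\Pi_{e'}=0$. Otherwise each product contains a factor $T_e^*(V_e^*V_{e'})^{\pm1}T_{e'}$, with kernel
$$\frac{e^{-(x+y)/2}}{1-e^{\pm i(k_e-k_{e'})-x-y}}.$$
This is smooth near $[0,1]^2$ and independent of $t$, so the factor is negligible. $\square$

### 4.2 The entropies

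Propositions 6–8 and (2.4) combine to give, for every admissible $f$,
$$\Phi_f(X)=12\,c(v)\,I(f)\log t+{\rm O}(1).\tag{4.5}$$
This leads to our main result.

**Proposition 9.** *Let $H$ be a periodic finite range chain (2.1), let $v\in\mathbb R$, and let $c(v)$ be given by (2.4). For every odd local operator $O$, as $t\to\infty$,*
$$S_\alpha(t)=\frac{1+\alpha}{2\alpha}\,c(v)\log t+{\rm O}(1),\tag{4.6}$$
*uniformly for $\alpha$ in compact subsets of $(0,\infty)$. For an arbitrary normalised local $O$ whose odd part has squared norm $w$,*
$$S_1(t)=w\,c(v)\log t+{\rm O}(1).\tag{4.7}$$

Proof - By (2.9) and (4.5), for (4.6) we need only compute $I(f_\alpha)$. In (2.6), $s=1/(2\cosh\pi\xi)$ with $\xi>0$ corresponds to $\lambda=1/(1+e^{2\pi\xi})$, and then
$$(1-\alpha)g_\alpha(\lambda)=\log(1+e^{-2\pi\alpha\xi})-\alpha\log(1+e^{-2\pi\xi}).$$
Using $\int_0^\infty\log(1+e^{-b\xi})\,d\xi=\pi^2/(12b)$, we obtain
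$$I(f_\alpha)=\frac{1+\alpha}{24\alpha}.$$
The case $\alpha=1$ follows by continuity.

For (4.7), regard $O(t)$ as a matrix with singular values $\sqrt{p_i}$. By Proposition 2 its even part has rank at most $4^{n_0}$, and it has norm at most $1$. Apply Proposition 1(i) with $f(s)=-s^2\log s^2$, extended by zero for $s>1$. Up to a bounded term, $S_1$ is then $w$ times the entropy of the normalised odd part. $\square$

**Corollary 1.** *The Pižorn–Prosen conjecture holds: if the dispersion relation has $m$ stationary points, all non-degenerate, then for a fixed cut and every odd local operator, $S_1(t)=(m/6)\log t+{\rm O}(1)$.*

Proof - In (2.4) there are $2m$ extrema, counted with multiplicity, each with $r_e=2$. $\square$

### 4.3 The XY chain

The principal example of [5] is
$$H=\sum_n\Big(\frac{1+\gamma}2\sigma_n^x\sigma_{n+1}^x+\frac{1-\gamma}2\sigma_n^y\sigma_{n+1}^y+h\sigma_n^z\Big),$$
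for which
$$\varepsilon(k)^2=4(h-\cos k)^2+4\gamma^2\sin^2k.$$
Let $\gamma\ne0$, and exclude the flat band $h=0$, $\gamma^2=1$, for which $c=0$.

For $|h|\ne1$ the stationary points are $k=0,\pi$ and the solutions of $(1-\gamma^2)\cos k=h$. When $|h|=|1-\gamma^2|$, three of them merge into an extremum of order $4$. When $|h|=1$, one of $0,\pi$ becomes a linear crossing of the two branches and no longer contributes. The values of $c(0)$ are therefore as follows.

| | $\lvert h\rvert>\lvert1-\gamma^2\rvert$ | $\lvert h\rvert=\lvert1-\gamma^2\rvert$ | $\lvert h\rvert<\lvert1-\gamma^2\rvert$ |
|---|---|---|---|
| $\lvert h\rvert\ne1$ | $1/3$ | $1/4$ | $2/3$ |
| $\lvert h\rvert=1$ | $1/6$ | $1/12$ | $1/2$ |

For $\gamma=0$ the analytic branches are $\pm2(h-\cos k)$, and $c(0)=1/3$ for all $h$.

### 4.4 The Schmidt rank at fixed accuracy

For $0<\kappa<1$, let $R_\kappa(t)$ be the least $R$ with $\sum_{i>R}p_i\le\kappa$. This is the smallest bond dimension at the cut that reproduces $O(t)$ with squared error at most $\kappa$ in the normalised Hilbert–Schmidt norm.

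**Corollary 2.** *Let $O$ be odd and $c(v)>0$, and put $\Lambda=c(v)\log t$. Then*
$$\log R_\kappa(t)=\Lambda+(z_\kappa+{\rm o}(1))\sqrt\Lambda,\tag{4.8}$$
*where a standard Gaussian variable exceeds $z_\kappa$ with probability $\kappa$.*

Proof - Let $Y$ take the value $-\log p_i$ with probability $p_i$. By (4.6), uniformly for $|u|\le\frac12$,
$$\log\mathbb E\,e^{uY}=uS_{1-u}(t)=\Big(u+\frac{u^2}{2(1-u)}\Big)\Lambda+{\rm O}(|u|).$$
So $(Y-\Lambda)/\sqrt\Lambda$ converges in law to a standard Gaussian.

At most $e^y$ of the $p_i$ are as large as $e^{-y}$. Hence $R_\kappa\le e^y$ whenever $\mathbb P(Y>y)\le\kappa$. Conversely,
$$1-\kappa\le\sum_{i\le R_\kappa}p_i\le\mathbb P(Y\le y)+R_\kappa e^{-y}.$$
Taking $y=\Lambda+(z_\kappa\pm\epsilon)\sqrt\Lambda$, with $\epsilon>0$ arbitrary, gives (4.8). $\square$

## 5. Discussion

The factor $2$ in (3.6) has a simple interpretation. In phase space, the evolved Jordan–Wigner string occupies the region to the left of the curves $x=t\varepsilon_j'(k)$. Near the cut this looks like a Fermi sea with Fermi points smeared over a width $t^{-1/r}$, which accounts for the operator $A$. The operator $B$ describes correlations along the moving boundary of the region, between its parts on the two sides of the cut. Proposition 6 says that the two contributions agree up to a bounded term.

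The formula for a moving cut shows that the central bond need not be the most expensive one. In the XY chain with $h=1$ and $0<\gamma^2<3/4$, the group velocity on $(0,\pi)$ first rises from $2|\gamma|$ and later falls to zero. Hence $c(v)\ge1/3$ for $v$ slightly larger than $2|\gamma|$, while $c(0)=1/6$.

The proof of (4.5) uses only that $\mathcal H(k)$ is Hermitian, periodic and real analytic. It therefore also gives the entanglement entropy after a domain wall quench for any periodic finite range hopping model. For nearest neighbour hopping it yields $S_1=\frac16\log t+{\rm O}(1)$, in agreement with [7, 8].

We have not evaluated the bounded term in (4.6), and our bounds on it are not uniform as extrema merge. In the generality considered here it need not converge: for $H=\sum\sigma_n^x\sigma_{n+1}^x$ and $O=\sigma_0^y$ the entropy is periodic and non-constant in time. Its evaluation in the absence of flat bands, and the crossover at $|h|=|1-\gamma^2|$, remain open.
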